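\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Qb}{\bar{\bf Q}}
\newcommand{\zp}{{\bf Z}_p}
\newcommand{\qp}{{\bf Q}_p}
\newcommand{\kap}{\langle\kappa\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Hachimori and Sharifi showed that primes ramifying away from $p$ make the
unramified Iwasawa module of a $p$-adic Lie extension of CM-fields large. We
prove a converse. Apart from primes with central decomposition groups, tame
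ramification can change the pseudo-isomorphism class of the Iwasawa module
only if the field is a finite extension of a CM-field. It follows that
pseudo-nullity otherwise persists in nilpotent extensions, however many new
primes ramify. This answers their question on extensions coming from algebraic
geometry for a large class of mixed Tate representations at every regular
prime. It also reduces the question from mixed to pure representations, once
the $p$-power roots of $p$ are adjoined. We work under the usual $\mu=0$
hypothesis, which is known in the mixed Tate case just mentioned. The proof
combines the algebraic independence of $p$-adic logarithms, recently announced
by OpenAI, with two estimates for the Artin representations that occur in a
$p$-adic Lie extension.
\end{abstract}

\title[On the persistence of pseudo-nullity]{On the persistence of
pseudo-nullity\\ of Iwasawa modules}
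\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a prime number $p$. For an algebraic extension $L$ of $\Q$, write $X_L$
for the Galois group of the maximal abelian pro-$p$ extension of $L$ that is
unramified at all places. Let $F$ be a number field with cyclotomic
$\zp$-extension $K$, and put $\Gamma=\Gal(K/F)$. As in \cite{HS}, we call a
Galois extension $L/F$ {\em strongly admissible} if it contains $K$, only
finitely many primes ramify in it, and $\mc{G}=\Gal(L/F)$ is a torsion-free
pro-$p$ $p$-adic Lie group of dimension at least $2$. Put $G=\Gal(L/K)$ and
$\Lambda(G)=\zp[[G]]$. If $\mu(X_K)=0$, as Iwasawa conjectured, then $X_L$ is
finitely generated over $\Lambda(G)$. A $\Lambda(\mc{G})$-module with this
property is pseudo-null exactly when its $\Lambda(G)$-rank is zero
\cite[Lemmas 3.1 and 3.4]{HS}.

Greenberg conjectured that $X_L$ is pseudo-null when $L$ is the compositum of
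all $\zp$-extensions of $F$ \cite[Conjecture 3.5]{Gr}. Hachimori and Sharifi
found that the analogous statement for general $L$ is false. For $p$ odd and a
strongly admissible extension of CM-fields with $\mu(X_K^-)=0$, they proved
\begin{equation} \label{hs}
  \rk_{\Lambda(G)} X_L^- = \lambda(X_K^-)-\delta+|Q_{L/K}|.
\end{equation}
Here $\delta\in\{0,1\}$, and $Q_{L/K}$ consists of the primes of $K^+$ away
from $p$ that split in $K$ and ramify in $L^+$ (see \cite{Ka2} for later work
in this direction). They asked for a natural class of extensions over which
$X_L$ is pseudo-null, and they proposed those that come from algebraic geometry
\cite[Question 1.3]{HS}. Conjecture B of Coates and Sujatha \cite{CS} is the
parallel statement for fine Selmer groups.

The main way to produce pseudo-null modules has been to start with a small
extension $L'$ and pass to a larger one $L$. Sharifi \cite{Sh2} and Lim
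\cite{Li1,Li2} proved results of this kind. Their arguments require that no
prime which ramifies in $L/L'$ splits completely in $L'/K$. Now a prime away
from $p$ that is unramified in $L'/K$ does split completely. If it ramifies in
$L$, then its inertia groups may add one to the rank, and this is the origin of
the last term in \eqref{hs}. So these arguments allow no new ramification away
from $p$. Our aim is to show that the obstruction is special to CM-fields.

We use one recent result from transcendence theory, formerly known as the weak
$p$-adic Schanuel conjecture. Fix an embedding $\Qb\subset\Qb_p$.

\begin{theorem}[{OpenAI \cite[Theorem 1.1]{OAI}}] \label{logs}
  If $a_1,\dots,a_m\in\Qb^{\times}$ and $\log_p a_1,\dots,\log_p a_m$ are
  linearly independent over $\Q$, then they are algebraically independent over
  $\Q$.
\end{theorem}

We take the statement from \cite[Section 3]{Shi} and use it as a black box.
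Since \cite{OAI} is a preprint, the reader may prefer to regard it as a
hypothesis. It enters only through Lemma \ref{generic}. For totally real
fields, the classical theorems of Brumer, Waldschmidt and Roy suffice for our
results on tame ramification.

For a finite set $\Sigma$ of rational primes different from $p$, let
$X_L^{\Sigma}$ be the Galois group of the maximal abelian pro-$p$ extension of
$L$ unramified outside $\Sigma$. Let $Y_L$ and $Y_L^{\Sigma}$ be the quotients
of $X_L$ and $X_L^{\Sigma}$ by the decomposition groups above $p$. Call a
rational prime $\ell$ {\em central} for $L$ if the decomposition group in
$\mc{G}$ of some prime above $\ell$ has as its Lie algebra a line in the center
of $\Lie\mc{G}$. Decomposition groups have open image in $\Gamma$, so there are
no central primes if this center lies in $\Lie G$. That is the case, for
instance, as soon as $L$ contains all $p$-power roots of an element of
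$F^{\times}$ of infinite order.

\begin{theorem} \label{tame}
  Let $L/F$ be strongly admissible, and assume that $X_L$ is finitely generated
  over $\Lambda(G)$.
  \begin{enumerate}
  \item[(a)] Suppose that $L$ is not a finite extension of a CM-field. Then
  $X_L^{\Sigma}\to X_L$ has pseudo-null kernel for every $\Sigma$ that contains
  no central prime. If $p$ is not central, then $X_L\to Y_L$ also has
  pseudo-null kernel.
  \item[(b)] Suppose that $L$ is a finite extension of a CM-field. Then the
  kernel of $X_L^{\{\ell\}}\to X_L$ fails to be pseudo-null for all $\ell$ in a
  set of primes of positive density.
  \end{enumerate}
\end{theorem}

Our main result says that, away from CM-fields, there is no counterpart of the
term $|Q_{L/K}|$.

\begin{theorem} \label{main}
  Let $L'\subseteq L$ be strongly admissible extensions of $F$ such that
  $\Gal(L/L')$ is nilpotent. Put $G'=\Gal(L'/K)$, and assume that $X_{L'}$ is
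  finitely generated over $\Lambda(G')$. Suppose that
  \begin{enumerate}
  \item[(i)] $L'$ is not a finite extension of a CM-field,
  \item[(ii)] no prime above $p$ splits completely in $L'/K$, and
  \item[(iii)] $L/L'$ is unramified above the primes that are central for $L'$.
  \end{enumerate}
  Then $X_L$ is finitely generated over $\Lambda(G)$, and
  $$
    \rk_{\Lambda(G)} X_L \le \rk_{\Lambda(G')} X_{L'}.
  $$
  In particular, if $X_{L'}$ is pseudo-null, then so is $X_L$.
\end{theorem}

We give two applications to the question of Hachimori and Sharifi. Neither
restricts the finite set of primes that ramify in $L$.

\begin{theorem} \label{regular}
  Let $p$ be odd, let $F=\Q(\mu_{p^n})$ for some $n\ge1$, and let $L/F$ be
  strongly admissible with $G$ nilpotent. Then $X_L$ is pseudo-null in each of
  the following cases.
  \begin{enumerate}
  \item[(a)] The prime $p$ is regular, and $L$ contains a $\zp$-extension of
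  $K$ that is unramified outside $p$ and is Galois and nonabelian over $F$.
  \item[(b)] We have $p<1000$, and $L$ contains $K(p^{1/p^{\infty}})$.
  \end{enumerate}
\end{theorem}

For these $p$, the theorem applies to all of the fields
$$
  \Q(\mu_{p^{\infty}},\,p^{1/p^{\infty}},\,a_1^{1/p^{\infty}},\dots,
  a_r^{1/p^{\infty}}), \qquad a_1,\dots,a_r\in\Q(\mu_{p^{\infty}})^{\times}.
$$
For regular $p$, it covers the field cut out by any mixed Tate representation
over $F$, unless tame inertia generates an open subgroup of $G$ (Example
\ref{mixedtate}). A statement that includes (b) for $n=1$, without nilpotence,
appears as \cite[Theorem 1.4]{Sh2}. It is deduced there from
\cite[Proposition 2.1a]{Sh2}, which assumes that only finitely many primes of
$K(p^{1/p^{\infty}})$ ramify in $L$. That argument therefore applies only when
$L/F$ is unramified outside $p$.

\begin{theorem} \label{pure}
  Let $V$ be a $p$-adic representation of $\Gal(\Qb/F)$ that is ramified at
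  only finitely many primes, and let $V^{\rm ss}$ be its semisimplification.
  Let $L_0$ be the field cut out by $V^{\rm ss}\oplus\qp(1)$. Let $L$ be
  obtained from the field cut out by $V\oplus\qp(1)$ by adjoining all $p$-power
  roots of $p$. Assume that the decomposition groups above $p$ in
  $\Gal(L_0/F)$ have dimension at least $2$. If $X_{L_0}$ is finitely generated
  and torsion over $\Lambda(\Gal(L_0/K))$, then $X_L$ is pseudo-null.
\end{theorem}

When $V$ is an \'etale cohomology group of a variety, $V^{\rm ss}$ is a sum of
pure representations. We do not settle the pure case. Nor do we treat every
false Tate curve extension $K(a^{1/p^{\infty}})$; Example \ref{falsetate} gives
what we can prove about these.

The idea of the proof is as follows. In general, $\Gamma$ acts on an Iwasawa
module with eigenvalues about which little is known. On tame inertia, however,
it acts by the cyclotomic character. The contribution of tame inertia is thus
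measured by matrices of logarithms of algebraic numbers, one for each Artin
representation $\pi$. By Theorem \ref{logs}, such a matrix contributes only if
the decomposition groups fix more of $\pi$ than complex conjugation does. We
show that this is rare in a $p$-adic Lie extension, unless the extension is
essentially CM or the decomposition groups are central.

The rank of such matrices goes back to Jaulent \cite{Ja}. Brumer's theorem was
applied to tamely ramified Iwasawa modules by Itoh, Mizusawa and Ozaki
\cite{IMO}; see \cite{Ka1} for $\zp^2$-extensions of imaginary quadratic
fields. The passage from $\lambda$-invariants to $\Lambda(G)$-ranks follows
\cite{HS}.

The paper is arranged as follows. Section \ref{lambda} bounds the contribution
of tame ramification over a cyclotomic $\zp$-extension. This bound plays the
role that Kida's formula plays in \cite{HS}. Section \ref{artin} contains the
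estimates for Artin representations, which are the main new ingredient.
Section \ref{modules} collects the facts about ranks that we need, and Section
\ref{proofs} proves the theorems above. Section \ref{examples} gives examples.

\section{A bound for $\lambda$-invariants} \label{lambda}

We write $G_E$ for the absolute Galois group of a field $E$, and $\Q_{\infty}$
for the cyclotomic $\zp$-extension of $\Q$. Factor the cyclotomic character as
$\kappa=\omega\kap$, where $\omega$ is the character of finite order that cuts
out $\Q(\mu_{2p})$ and $\kap$ cuts out $\Q_{\infty}$. Fix a complex conjugation
$c\in G_{\Q}$. For each prime $\ell$, fix a decomposition group
$D_{\ell}\subset G_{\Q}$, taking for $D_p$ the one given by $\Qb\subset\Qb_p$.
Put $D_{\ell}^0=D_{\ell}\cap\ker\omega$.

Throughout, $\pi$ runs over the irreducible Artin representations of $G_{\Q}$
over $\Qb$. For a number field $E$, set
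$$
  d(\pi)=\dim\pi, \quad d^+(\pi)=\dim\pi^{c}, \quad
  s_{\ell}(\pi)=\dim\pi^{D_{\ell}^0}, \quad m_E(\pi)=\dim\pi^{G_E}.
$$
For a finite set $S$ of primes, put
$s_S=\sum_{\ell\in S}s_{\ell}$ and
$$
  b_S(E)=\sum_{\pi} m_E(\pi)\,\max\{0,\ s_S(\pi)-d^+(\pi)\}.
$$
We write $\lambda(M)=\dim_{\qp}(M\otimes_{\zp}\qp)$ for a $\zp$-module $M$.

\begin{theorem} \label{bound}
  Let $K'$ be a finite extension of $\Q_{\infty}$, and let $\Sigma$ be a finite
  set of primes different from $p$. For every sufficiently large number field
  $E$ with $E\Q_{\infty}=K'$, we have
  \begin{gather}
    \lambda(X_{K'}^{\Sigma})-\lambda(X_{K'})
    =\lambda(Y_{K'}^{\Sigma})-\lambda(Y_{K'})\le b_{\Sigma}(E), \label{b1}\\
    \lambda(X_{K'})-\lambda(Y_{K'})\le 1+b_{\{p\}}(E). \label{b2}
  \end{gather}
\end{theorem}

We first set up the relevant matrices of logarithms. Let $\tilde E$ be a finite
Galois extension of $\Q$ containing $E(\mu_{2p})$. Put $\Delta=\Gal(\tilde
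E/\Q)$ and $H=\Gal(\tilde E/E)$. Let $U$ be the group of $\Sigma$-units of
$\tilde E$, and write $U\otimes\Qb=\bigoplus_{\pi}\pi\otimes M_{\pi}$. By the
unit theorem of Dirichlet and Herbrand, each $\pi$ that factors through
$\Delta$ satisfies
\begin{equation} \label{herbrand}
  \dim M_{\pi}=d^+(\pi)+\sum_{\ell\in\Sigma}\dim\pi^{D_{\ell}}-\dim\pi^{\Delta}.
\end{equation}
Let $\mc{L}$ be the linear map from $U\otimes\Qb_p$ to the space of
$\Qb_p$-valued functions on $\Delta$ given by
$\mc{L}(u)(\sigma)=\log_p\sigma u$. Matrix coefficients identify the target
with $\bigoplus_{\pi}\pi\otimes\pi^*\otimes\Qb_p$. Under this identification
$\mc{L}=\bigoplus_{\pi}1\otimes\mc{L}_{\pi}$, where
$$
  \mc{L}_{\pi}\colon M_{\pi}\otimes\Qb_p\to\pi^*\otimes\Qb_p, \qquad
  \mc{L}_{\pi}(m)(v)=\log_p(v\otimes m).
$$

\begin{lemma} \label{generic}
  Each $\mc{L}_{\pi}$ is injective or surjective. The same holds for its
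  composition with the projection onto the $D_p$-invariants of
  $\pi^*\otimes\Qb_p$.
\end{lemma}

\begin{proof}
  The elements of $U$ are $p$-adic units, so $\log_p$ is injective on
  $U\otimes\Q$. By Theorem \ref{logs}, its values on a basis of $U\otimes\Q$
  are algebraically independent over $\Qb$. The same is then true of its values
  on any $\Qb$-basis of $U\otimes\Qb$. Hence the matrix of $\mc{L}_{\pi}$ in
  any $\Qb$-bases of $M_{\pi}$ and $\pi^*$ has algebraically independent
  entries, and all of its minors are nonzero. For the second assertion, choose
  the basis of $\pi^*$ adapted to the projection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
  Only finitely many primes of $K'$ lie over a given rational prime, and
  $\lambda(X_{K'})$ is finite by Iwasawa's theorem. So all the
  $\lambda$-invariants in the statement are finite. Put $\Gamma'=\Gal(K'/E)$.
  Take $E$ so large that $G_{E_w}\cap\ker\omega$ maps onto $\Gamma'$ for every
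  prime $w$ above $\Sigma\cup\{p\}$.

  Let $I$ be the submodule of $X_{K'}^{\Sigma}$ generated by the inertia groups
  above $\Sigma$, and let $D$ be the one generated by the decomposition groups
  above $p$. The former groups are quotients of $\zp(1)$, and the latter are
  unramified. Thus $\Gamma'$ acts on $I$ by $\kap$ and on $D$ trivially. In
  particular $I\cap D$ is finite, which gives the equality in \eqref{b1}.

  An endomorphism of a finite-dimensional space has kernel and cokernel of the
  same dimension. Writing $W=\qp(1)\otimes\omega^{-1}$, we therefore have
  $$
    \lambda(I)\le\dim\Hom_{\Gamma'}(Y_{K'}^{\Sigma},W).
  $$
  Every open subgroup of $\Gamma'$ has trivial cohomology with coefficients in
  $W$. By inflation-restriction, an element of the space on the right comes
  from a unique class in $H^1(G_E,W)$, and this class is unramified outside
  $\Sigma\cup\{p\}$ and trivial at all primes above $p$. Restrict it to $\tilde
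  E$ and apply Kummer theory. We obtain a $\qp$-linear combination of
  $(\Sigma\cup\{p\})$-units whose valuations and logarithms vanish at all primes
  above $p$. This embeds our space, tensored with $\Qb_p$, in
  $(\ker\mc{L}\otimes\omega^{-1})^H$. Hence
  \begin{equation} \label{kernel}
    \lambda(I)\le\sum_{\pi}m_E(\pi)\dim\ker\mc{L}_{\pi\otimes\omega}.
  \end{equation}
  Since $\omega(c)=-1$ and $\omega$ is trivial on $D_{\ell}^0$, formula
  \eqref{herbrand} gives
  \begin{equation} \label{mult}
    \dim M_{\pi\otimes\omega}\le d(\pi)-d^+(\pi)+s_{\Sigma}(\pi).
  \end{equation}
  The inequality in \eqref{b1} now follows from Lemma \ref{generic}.

  For \eqref{b2}, take $\Sigma$ to be empty. As before, $\lambda(D)$ is at most
  the dimension of $\Hom_{\Gamma'}(X_{K'},\qp)$. Each element of this space
  extends to a homomorphism $\phi\colon G_E\to\qp$. On the inertia group at a
  prime $w$ above $p$, such a $\phi$ equals $c_w\log_p\kappa$ for some
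  $c_w\in\qp$. The $c_w$ determine $\phi$, as the class group of $E$ is finite.
  By global reciprocity,
  $$
    \sum_{w\mid p}c_w\log_p N_{E_w/\qp}(u)=0
  $$
  for every unit $u$ of $E$. So $\lambda(D)$ is at most the dimension of the
  cokernel of the map $\mc{O}_E^{\times}\otimes\qp\to\bigoplus_{w\mid p}\qp$
  with components $\log_p N_{E_w/\qp}$. Up to extending scalars and scaling the
  components, this is the map on $H$-invariants given by $\mc{L}$ followed by
  averaging over left translations by $D_p$. By Lemma \ref{generic}, its
  cokernel has dimension
  $\sum_{\pi}m_E(\pi)\max\{0,\dim\pi^{D_p}-\dim M_{\pi}\}$. By
  \eqref{herbrand}, this is at most $1+b_{\{p\}}(E)$.
\end{proof}

\begin{remark}
  Without Theorem \ref{logs}, the entries of $\mc{L}_{\pi}$ are still linearly
  independent over $\Qb$, by Brumer's theorem \cite{Br}. The theorem of
  Waldschmidt \cite{Wa}, in the form given by Roy \cite{Ro}, implies the
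  following. A $d\times u$ matrix whose entries are $\Qb$-linearly independent
  $\Qb$-linear forms in $p$-adic logarithms of algebraic numbers has rank at
  least $du/(d+u)$. Its kernel thus has dimension at most $u^2/d$. If $K'$ is
  totally real, then $d^+(\pi)=d(\pi)$ whenever $m_E(\pi)\ne0$. In that case
  \eqref{kernel} and \eqref{mult} give
  \begin{equation} \label{classical}
    \lambda(X_{K'}^{\Sigma})-\lambda(X_{K'})\le
    \sum_{\pi}m_E(\pi)\,\frac{s_{\Sigma}(\pi)^2}{d(\pi)}.
  \end{equation}
\end{remark}

\section{Artin representations} \label{artin}

In this section, $L/F$ is strongly admissible, and $E$ runs through an
increasing sequence of finite Galois extensions of $F$ with union $L$. All
limits are taken along this sequence. Put
$$
  q(E)=[E\cap\Q_{\infty}:\Q], \qquad t(E)=[E\Q_{\infty}:\Q_{\infty}],
$$
so that $[E:\Q]=q(E)t(E)$. Let $g_{\ell}$ be the index of the image of
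$D_{\ell}^0$ in $\Gal(\Q_{\infty}/\Q)$. It is finite for every $\ell$.

\begin{theorem} \label{estimate}
  Suppose that $L$ is not a finite extension of a CM-field. Let $S$ be a finite
  set of primes, none of which is central for $L$. Then $b_S(E)=o(t(E))$.
\end{theorem}

Let $\Omega_E$ be the set of embeddings of $E$ in $\Qb$. The permutation
representation of $G_{\Q}$ on $\Omega_E$ contains $\pi$ with multiplicity
$m_E(\pi)$. Thus
$$
  \nu_E(\pi)=\frac{m_E(\pi)\,d(\pi)}{[E:\Q]}
$$
defines a probability measure on the set of all $\pi$. The first of our two
lemmas says that $d^+(\pi)/d(\pi)$ is seldom small. The second says that
$s_{\ell}(\pi)/d(\pi)$ is seldom large.

Let $R$ be the field of all totally real algebraic numbers. Then $C=G_R$ is the
closed subgroup of $G_{\Q}$ generated by the conjugates of $c$. The subfields
of $R(i)$ are the totally real fields and the CM-fields. Let
$\varepsilon\colon C\to\{\pm1\}$ be the character that cuts out $R(i)$. It takes
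the value $-1$ on every conjugate of $c$.

\begin{lemma} \label{conj}
  Suppose that $L$ is not a finite extension of a CM-field. For $\eta>0$, let
  $B_{\eta}$ be the set of $\pi$ with $d^+(\pi)<\eta\,d(\pi)$. For every
  $\epsilon>0$, there is an $\eta>0$ such that $\nu_E(B_{\eta})<\epsilon$ for
  all sufficiently large $E$.
\end{lemma}

\begin{proof}
  Let $z=\int_{G_{\Q}}gcg^{-1}\,dg$. By Schur's lemma, $z$ acts on $\pi$ by the
  scalar
  $$
    r(\pi)=2d^+(\pi)/d(\pi)-1\in[-1,1].
  $$

  Suppose first that $[L:L\cap R]$ is infinite. For $k\ge1$, consider the moment
  $$
    \beta_k(E)=\sum_{\pi}\nu_E(\pi)\,r(\pi)^{2k}.
  $$
  This is the trace of $z^{2k}$ on the permutation representation, divided by
  $|\Omega_E|$. In other words, it is the probability that a product of $2k$
  independent random conjugates of $c$ fixes a random element of $\Omega_E$. An
  automorphism that fixes an embedding also fixes its restrictions, so
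  $\beta_k(E)$ does not increase as $E$ grows.

  For fixed $E$, the moment $\beta_k(E)$ tends to $\nu_E(r=\pm1)$ as
  $k\to\infty$. If $r(\pi)=1$ (resp., $-1$), then $C$ acts on $\pi$ trivially
  (resp., by $\varepsilon$). Each of these two eigenspaces of $C$ in the
  permutation representation has dimension at most the number of $C$-orbits on
  $\Omega_E$, which is $[E\cap R:\Q]$. Hence
  $$
    \lim_{k\to\infty}\beta_k(E)\le\frac{2}{[E:E\cap R]}.
  $$
  The denominator equals $[ER:R]$ and so tends to infinity. We may therefore
  choose $E_0$ and $k$ with $\beta_k(E_0)<\epsilon/2$. Then choose $\eta<1/2$
  with $(1-2\eta)^{2k}>1/2$. On $B_{\eta}$ we have $r(\pi)^{2k}>1/2$, so
  $\nu_E(B_{\eta})\le2\beta_k(E)<\epsilon$ for all $E\supseteq E_0$.

  Now suppose that $[L:L\cap R]$ is finite. The field $L$ has finitely many
  conjugates, so $C$ acts on all of the sets $\Omega_E$ through one finite
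  quotient. Since $z$ defines an element of the group algebra of that quotient,
  $r$ takes only finitely many values on the union of the supports of the
  $\nu_E$. It therefore suffices to show that it does not take the value $-1$.

  If $r(\pi)=-1$ and $m_E(\pi)\ne0$, then $C$ acts on $\pi$ by $\varepsilon$,
  and $\varepsilon$ is trivial on $C\cap G_E$. The group
  $G_E\cdot\ker\varepsilon$ then does not contain $c$. So its fixed field
  $E\cap R(i)$ is not totally real. This makes $L\cap R(i)$ a CM-field over
  which $L$ is finite, contrary to our assumption.
\end{proof}

\begin{lemma} \label{frob}
  If $\ell$ is not central for $L$, then
  $$
    \sum_{\pi}m_E(\pi)\,\frac{s_{\ell}(\pi)^2}{d(\pi)}=o(t(E)).
  $$
\end{lemma}

\begin{proof}
  Let $e^0$ and $e$ be the projections onto the invariants of $D_{\ell}^0$ and
  $D_{\ell}$ in the permutation representation on $\Omega_E$. The average of the
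  conjugates of $e^0$ acts on $\pi$ by $s_{\ell}(\pi)/d(\pi)$. So our sum is
  equal to $\int\Tr(e^0\cdot ge^0g^{-1})\,dg$, taken over $G_{\Q}$. In the basis
  $\Omega_E$, the entries of $e^0$ are nonnegative and at most
  $[D_{\ell}:D_{\ell}^0]$ times those of $e$. We may therefore replace $e^0$ by
  $e$.

  Let $\mf{l}$ be the prime of $\Qb$ with decomposition group $D_{\ell}$. Give
  the set $\Omega_L$ of embeddings of $L$ its $G_{\Q}$-invariant probability
  measure. A pair $(\iota,g)\in\Omega_L\times G_{\Q}$ determines two primes
  $w=\iota^{-1}(\mf{l})$ and $w'=\iota^{-1}(g\mf{l})$ of $L$. Let $O$ and $O'$
  be the orbits of $\iota|_E$ under $D_{\ell}$ and $gD_{\ell}g^{-1}$. Thus $O$
  is the set of embeddings of $E$ that pull $\mf{l}$ back to $w|_E$, and
  $|O|=[E_w:\Q_{\ell}]$. The same holds for $O'$, with $g\mf{l}$ and $w'$. The
  diagonal entry of $e\cdot geg^{-1}$ at $\iota|_E$ is
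  $|O\cap O'|/(|O||O'|)$. Hence
  \begin{equation} \label{integral}
    \frac{1}{t(E)}\int\Tr(e\cdot geg^{-1})\,dg
    =\iint\frac{q(E)}{|O'|}\cdot\frac{|O\cap O'|}{|O|}\,d\iota\,dg.
  \end{equation}
  We will show that both factors in the integrand are bounded and that, for
  almost all $(\iota,g)$, one of them tends to zero. The lemma then follows by
  dominated convergence.

  The local degree of $E\cap\Q_{\infty}$ at $\ell$ is at least $q(E)/g_{\ell}$.
  So the first factor is at most
  $$
    g_{\ell}\,/\,[(E\Q_{\infty})_{w'}:(\Q_{\infty})_{w'}].
  $$
  This is bounded, and it tends to zero if the decomposition group
  $\mc{G}_{w'}$ has dimension at least $2$.

  The second factor is at most $1$. Let $\Delta_w$ and $\Delta_{w'}$ be the
  decomposition groups in $\Gal(E/F)$. Two elements of $O\cap O'$ that agree on
  $F$ differ by an element of $\Delta_w\cap\Delta_{w'}$, and $|O|\ge|\Delta_w|$.
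  So the second factor is also at most
  $$
    [F:\Q]\,/\,[\Delta_w:\Delta_w\cap\Delta_{w'}].
  $$
  The denominator is the size of the $\mc{G}_w$-orbit of $w'|_E$. It tends to
  infinity unless the $\mc{G}_w$-orbit of $w'$ is finite, that is, unless
  $\Lie\mc{G}_w\subseteq\Lie\mc{G}_{w'}$.

  Both of these Lie algebras map onto $\Lie\Gamma$. So it remains to show that
  the pairs for which they are one and the same line form a null set. Fix
  $\iota$. As $g$ varies, $g^{-1}\iota$ is uniformly distributed on $\Omega_L$,
  so the distribution of $w'$ is invariant under $\mc{G}$. The primes of $L$
  above $\ell$ form finitely many $\mc{G}$-orbits. Consider one of them, with a
  representative $w_0$ for which $\mf{h}=\Lie\mc{G}_{w_0}$ is a line. The set of
  $\tau\in\mc{G}$ with $\Ad(\tau)\mf{h}=\Lie\mc{G}_w$ is empty or a coset of the
  stabilizer of $\mf{h}$. It has measure zero unless that stabilizer is open.
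  In that case $\mf{h}$ is an ideal, and
  $$
    [\Lie\mc{G},\mf{h}]\subseteq\mf{h}\cap\Lie G=0.
  $$
  This would make $\ell$ central.
\end{proof}

\begin{proof}[Proof of Theorem \ref{estimate}]
  Given $\epsilon>0$, take $\eta$ as in Lemma \ref{conj}. A representation
  $\pi\notin B_{\eta}$ contributes to $b_S(E)$ only if
  $s_S(\pi)>\eta\,d(\pi)$. So these representations together contribute at most
  $$
    \frac{1}{\eta}\sum_{\pi}m_E(\pi)\frac{s_S(\pi)^2}{d(\pi)}\le
    \frac{|S|}{\eta}\sum_{\ell\in S}\sum_{\pi}m_E(\pi)
    \frac{s_{\ell}(\pi)^2}{d(\pi)},
  $$
  which is $o(t(E))$ by Lemma \ref{frob}.

  For the others, we average over the $q(E)$ characters $\psi$ of
  $\Gal(E\cap\Q_{\infty}/\Q)$. Twisting by $\psi$ preserves $m_E$. It also
  preserves $B_{\eta}$, since $\psi(c)=1$. At most $g_{\ell}$ of the $\psi$ have
  a given restriction to $D_{\ell}^0$, so
  $\sum_{\psi}s_{\ell}(\pi\otimes\psi)\le g_{\ell}\,d(\pi)$. Therefore
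  $$
    \sum_{\pi\in B_{\eta}}m_E(\pi)s_{\ell}(\pi)\le
    \frac{g_{\ell}}{q(E)}\sum_{\pi\in B_{\eta}}m_E(\pi)d(\pi)
    =g_{\ell}\,\nu_E(B_{\eta})\,t(E).
  $$
  Thus $\limsup b_S(E)/t(E)\le\epsilon\sum_{\ell\in S}g_{\ell}$, and $\epsilon$
  was arbitrary.
\end{proof}

\section{Iwasawa modules} \label{modules}

The lemmas in this section are variants of known ones, and they use no
transcendence. The first is proved by the method of Balister and Howson
\cite{BH} (cf.\ \cite{Li1}).

\begin{lemma} \label{rank}
  Let $G$ be a pro-$p$ $p$-adic Lie group, and let $N$ be a closed normal
  nilpotent subgroup. Suppose that $G$ and $G/N$ are torsion-free. Then every
  finitely generated $\Lambda(G)$-module $M$ satisfies
  $\rk_{\Lambda(G)}M\le\rk_{\Lambda(G/N)}M_N$.
\end{lemma}

\begin{proof}
  The upper central series of $N$ has torsion-free quotients, so by induction we
  may assume that $N\cong\zp^r$. Dividing $M$ by the span of lifts of a maximal
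  linearly independent subset of $M_N$, we are reduced to showing that $M$ is
  torsion if $M_N$ is.

  Let $I_N$ be the augmentation ideal of $\Lambda(N)$, and put
  $I=\Lambda(G)I_N$. Then $\bigcap_k I^k=0$, and
  $$
    I^k/I^{k+1}\cong\Lambda(G/N)\otimes_{\zp}I_N^k/I_N^{k+1}
  $$
  is free over $\Lambda(G/N)$. If $M$ is not torsion, there is a nonzero map
  $f\colon M\to\Lambda(G)$. Take $k$ maximal with $f(M)\subseteq I^k$. Then $f$
  induces a nonzero map $M_N\to I^k/I^{k+1}$, so $M_N$ is not torsion.
\end{proof}

Now let $L/F$ be strongly admissible. The kernel of $X_L^{\Sigma}\to Y_L$ is
generated by procyclic inertia and decomposition groups, which fall into
finitely many $G$-orbits. So if one of $X_L$, $Y_L$, $X_L^{\Sigma}$ and
$Y_L^{\Sigma}$ is finitely generated over $\Lambda(G)$, then all of them are.

Let $Z$ stand for either $X^{\Sigma}$ or $Y^{\Sigma}$. Let $N$ be a closed
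normal subgroup of $G$, with fixed field $L^N$. Let $\tilde L$ be the abelian
extension of $L$ with Galois group $(Z_L)_N$, and let $A$ be the abelianization
of $\Gal(\tilde L/L^N)$. The Hochschild--Serre spectral sequence gives an exact
sequence of $\Lambda(G/N)$-modules
\begin{equation} \label{fiveterm}
  H_2(N,\zp)\to(Z_L)_N\to A\to H_1(N,\zp)\to0.
\end{equation}
For a place $w$ of $L^N$ not above $\Sigma$, let $J_w\subseteq A$ be the
decomposition group if $Z=Y^{\Sigma}$ and $w\mid p$, and the inertia group
otherwise. Then $Z_{L^N}$ is the quotient of $A$ by the closed subgroup that
the $J_w$ generate. Each $J_w$ is a quotient of the corresponding decomposition
or inertia subgroup of $N$. In particular, its number of generators is bounded
in terms of $G$ alone. It is trivial for archimedean $w$, since $N$ is
torsion-free.

Choose an open uniform subgroup $G_0$ of $G$ that is normal in $\mc{G}$
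\cite[Corollary 4.3]{DdMS}. Put $G_n=G_0^{p^n}$, and let $K_n$ be its fixed
field. The next lemma is contained in substance in \cite[Section 4]{HS}.

\begin{lemma} \label{limit}
  If $X_L$ is finitely generated over $\Lambda(G)$, then
  $$
    \rk_{\Lambda(G)}Z_L=\lim_{n\to\infty}\frac{\lambda(Z_{K_n})}{[K_n:K]}.
  $$
\end{lemma}

\begin{proof}
  By Howson's formula \cite[Lemma 3.3]{HS}, the left side is the limit of
  $\lambda((Z_L)_{G_n})/[G:G_n]$. Apply \eqref{fiveterm} with $N=G_n$. The two
  homology groups have bounded rank, since the $G_n$ are uniform of the same
  dimension. The group $J_w$ is trivial unless $w$ lies over a prime $v$ of $K$
  that divides $p$ or ramifies in $L$, and whose decomposition group
  $G_v\subseteq G$ is nontrivial. There are finitely many such $v$. For each of
  them $G_v$ is infinite, so the number $[G:G_vG_n]$ of primes of $K_n$ above
  $v$ is $o([G:G_n])$. Hence $\lambda((Z_L)_{G_n})$ and $\lambda(Z_{K_n})$
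  differ by $o([G:G_n])$.
\end{proof}

\begin{lemma} \label{ascent}
  Let $L'\subseteq L$ be strongly admissible extensions of $F$ with
  $N=\Gal(L/L')$ nilpotent, and put $G'=G/N$. Suppose that $X_{L'}$ is finitely
  generated over $\Lambda(G')$, that no prime above $p$ splits completely in
  $L'/K$, and that $L/L'$ is unramified outside $\Sigma\cup\{p\}$. Then $X_L$ is
  finitely generated over $\Lambda(G)$, and
  $$
    \rk_{\Lambda(G)}X_L\le\rk_{\Lambda(G')}X_{L'}^{\Sigma}.
  $$
\end{lemma}

\begin{proof}
  Form the sequence \eqref{fiveterm} for the module $Y_L$. Let $B\subseteq A$ be
  the closed subgroup generated by the decomposition groups $J_w$ with
  $w\mid p$. Then $A/B$ is a quotient of $X_{L'}^{\Sigma}$.

  As a $\Lambda(G')$-module, $B$ is generated by finitely many of the $J_w$.
  Each of these is finitely generated over $\zp$ and stable under the
  decomposition group $G'_w$, which is infinite by assumption. So every element
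  of $J_w$ is killed by a nonzero element of $\Lambda(G'_w)$, and $B$ is
  finitely generated of rank zero. The same is true of $H_2(N,\zp)$, which is
  finitely generated over $\zp$.

  It follows that $(Y_L)_N$ is finitely generated over $\Lambda(G')$, with rank
  at most that of $X_{L'}^{\Sigma}$. By Nakayama's lemma and Lemma \ref{rank},
  the assertions hold with $Y_L$ in place of $X_L$. Finally, the argument given
  for $B$ shows that the kernel of $X_L\to Y_L$ is finitely generated of rank
  zero over $\Lambda(G)$.
\end{proof}

\section{Strongly admissible extensions} \label{proofs}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{tame}]
  The kernels in question are finitely generated over $\Lambda(G)$, so we need
  only compare ranks.

  For (a), choose an increasing sequence of finite Galois extensions $E_n$ of
  $F$ with $E_n\Q_{\infty}=K_n$. We take $E_n$ large enough to contain the $n$th
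  layer of $K/F$ and for Theorem \ref{bound} to apply to $K_n$. The union of the
  $E_n$ is $L$, and $t(E_n)=[K:\Q_{\infty}][K_n:K]$. By \eqref{b1} and Theorem
  \ref{estimate},
  $$
    0\le\lambda(X_{K_n}^{\Sigma})-\lambda(X_{K_n})\le b_{\Sigma}(E_n)
    =o([K_n:K]).
  $$
  Lemma \ref{limit} shows that $X_L^{\Sigma}$ and $X_L$ have the same rank. If
  $p$ is not central, the same argument with \eqref{b2} shows that $X_L$ and
  $Y_L$ have the same rank.

  For (b), the field $L\cap R(i)$ is CM, and $h=[L:L\cap R(i)]$ is finite.
  Choose a CM number field $k\subset L$. Let $\ell\ne p$ be any prime that is
  unramified in $L$ and splits completely in $k(\mu_{2p})$. Put
  $K_n'=K_n\cap R(i)$. This is a finite extension of $\Q_{\infty}$ with
  $[K_n:K_n']\le h$, and for large $n$ it is a CM-field containing $k$.

  The primes of $K$ above $\ell$ split completely in $K_n$. So the number $a_n$
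  of primes of $K_n'$ above $\ell$ is at least $[K_n:K]/h$. Complex conjugation
  fixes none of them. By class field theory, the kernel of
  $X_{K_n'}^{\{\ell\}}\to X_{K_n'}$ is the cokernel of a map
  $\mc{U}\to\zp(1)^{a_n}$, where $\mc{U}$ is the inverse limit of the
  $p$-completed unit groups of the number fields in $K_n'$. In a CM-field,
  $1-c$ sends units to roots of unity, so $(1-c)\mc{U}$ has $\zp$-rank at most
  $1$. The kernel therefore has rank at least $a_n/2-1$.

  The corresponding kernel for $K_n$ maps onto a subgroup of finite index in
  this one, since both are generated by the inertia groups above $\ell$. By
  Lemma \ref{limit}, the rank of $X_L^{\{\ell\}}$ exceeds that of $X_L$ by at
  least $1/(2h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  Let $\Sigma$ be the set of rational primes other than $p$ above which $L/L'$
  is ramified. By (ii) and Lemma \ref{ascent}, the module $X_L$ is finitely
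  generated with rank at most that of $X_{L'}^{\Sigma}$. By (i), (iii) and
  Theorem \ref{tame}(a), the latter is the rank of $X_{L'}$.
\end{proof}

\begin{remark}
  For totally real fields, \eqref{classical} and Lemma \ref{frob} may be used in
  place of \eqref{b1} and Theorem \ref{estimate}. So Theorem \ref{logs} is not
  needed for the first assertion of Theorem \ref{tame}(a) when $L$ is totally
  real, or for Theorem \ref{main} when $L'$ is totally real. It is not used in
  Theorem \ref{tame}(b).
\end{remark}

For the applications, we note that the roots of $p$ take care of all three
conditions in Theorem \ref{main}.

\begin{lemma} \label{roots}
  Let $L'/F$ be strongly admissible, and suppose that $L'$ contains all
  $p$-power roots of $p$. Then $L'$ satisfies conditions {\rm (i)} and
  {\rm (ii)} of Theorem \ref{main}, and no prime is central for $L'$.
\end{lemma}

\begin{proof}
  Over a field containing $\mu_{p^{\infty}}$, the $p$-power roots of $p$
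  generate an extension whose Galois group is a closed subgroup of $\zp(1)$. The
  extension is thus trivial or infinite. It is not trivial over $R(i)$, since
  $\Q(p^{1/p^2})$ has both real and complex places. It is not trivial over
  $\qp(\mu_{p^{\infty}})$, since $\qp(p^{1/p^2})$ is not Galois over $\qp$. This
  gives (i) and (ii). Finally, the map $\Lie\Gal(L'/F)\to\Lie\Gamma$ factors
  through a surjection onto the nonabelian Lie algebra of dimension two, which
  has trivial center.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
  In case (a), let $L'$ be the given $\zp$-extension. Since $p$ is regular,
  $X_K=0$. So $L'/K$ is totally ramified at the unique prime above $p$, and
  $X_{L'}=0$ by Iwasawa's argument (see \cite[Proposition 2.1b]{Sh2}). The group
  $\Gamma$ acts on $\Gal(L'/K)$ by a nontrivial character with values in
  $1+p\zp$. Hence $\Lie\Gal(L'/F)$ has trivial center, and no prime is central
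  for $L'$.

  If $L'$ were finite over a CM-field, it would be finite over $L'\cap R(i)$,
  which contains $K$. It would then be CM itself, and $K^+$ would have a
  $\zp$-extension unramified outside $p$. By Kummer duality, this contradicts
  $X_K^-=0$ (cf.\ \cite[Example 5.1]{HS}). So Theorem \ref{main} applies.

  In case (b), take $L'=K(p^{1/p^{\infty}})$. Sharifi has shown that $X_{L'}$ is
  finitely generated over $\zp$ for $p<1000$ (see \cite{Sh1} and
  \cite[Theorem 3.2 and Proposition 3.3]{Sh2}). Now apply Lemma \ref{roots} and
  Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pure}]
  The hypotheses and the conclusion are unchanged if we replace $F$ by a finite
  extension in $L_0$ (cf.\ the proof of \cite[Lemma 3.1]{HS}). So we may assume
  that $L_0/F$ is strongly admissible. Put $L'=L_0(p^{1/p^{\infty}})$. The
  groups $\Gal(L/L_0)$ and $\Gal(L'/L_0)$ are compact groups of unipotent
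  matrices over $\qp$, so they are pro-$p$, torsion-free and nilpotent. Hence
  $L$ and $L'$ are strongly admissible over $F$.

  The extension $L'/L_0$ is unramified outside $p$. Lemma \ref{ascent}, with
  $\Sigma$ empty, shows that $X_{L'}$ is finitely generated of rank zero. By
  Lemma \ref{roots} and Theorem \ref{main}, the same is true of $X_L$.
\end{proof}

\section{Examples and Remarks} \label{examples}

The first three examples below concern extensions that come from algebraic
geometry. The fourth returns to the CM-fields of \cite{HS}.

\begin{example} \label{mixedtate}
  Let $p$ be an odd regular prime and $F=\Q(\mu_{p^n})$. Let $V$ be a finitely
  ramified mixed Tate representation of $G_F$. By this we mean that $V$ has an
  increasing filtration whose graded pieces have the form $\qp(j)^{m_j}$, with
  $j$ strictly decreasing. Let $L$ be the field cut out by $V\oplus\qp(1)$. Then
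  $G$ is torsion-free and nilpotent, and the eigenvalues of $\Gamma$ on
  $G^{\rm ab}\otimes\qp$ are powers $\kappa^j$ with $j\ge1$.

  Suppose that the inertia groups away from $p$ do not generate an open subgroup
  of $G$. Since $G$ is nilpotent, they do not span $G^{\rm ab}\otimes\qp$. The
  quotient by their span has a one-dimensional quotient $\qp(j)$, and this
  defines a $\zp$-extension as in Theorem \ref{regular}(a). So $X_L$ is
  pseudo-null. The supposition holds whenever some $\kappa^j$ with $j\ge2$
  occurs in $G^{\rm ab}\otimes\qp$, as tame inertia only gives the eigenvalue
  $\kappa$.
\end{example}

\begin{example} \label{falsetate}
  Let $p$ be odd and either regular or less than $1000$, and let $F=\Q(\mu_p)$.
  Let $a=\ell_1\cdots\ell_r$ be a product of $r\ge1$ distinct primes other than
  $p$, and put $L=K(p^{1/p^{\infty}},a^{1/p^{\infty}})$. Then $X_L$ is
  pseudo-null by Theorem \ref{regular}. On the other hand, it has a quotient
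  $\zp^{r-1}$. Indeed, if $x_1,\dots,x_r\in\zp$ satisfy
  $\sum x_j\log_p\ell_j=0$, then the $p$-power roots of $\prod\ell_j^{x_j}$
  generate an unramified extension of $L$.

  We can also descend to dimension two. For an integer $k$, put
  $L_k=K((p^ka)^{1/p^{\infty}})$, and let $\sigma_k$ generate $\Gal(L/L_k)$. The
  elements $\sigma_k-1$ generate distinct primes of height one in
  $\Lambda(G)\cong\zp[[T_1,T_2]]$. A nonzero annihilator of $X_L$ lies in only
  finitely many of them. The cokernel of $X_L/(\sigma_k-1)X_L\to X_{L_k}$ is
  procyclic. Hence $X_{L_k}$ is pseudo-null for all but finitely many $k$. Our
  method does not identify the exceptions.
\end{example}

\begin{example}
  Let $\mc{E}$ be an elliptic curve over $F$, and suppose that
  $L_0=F(\mc{E}[p^{\infty}])$ is strongly admissible. The decomposition groups
  above $p$ have dimension at least $2$. This follows from Imai's theorem
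  \cite{Im} at primes of potentially good reduction, and from the Tate
  uniformization at the others. Let $L$ be obtained from $L_0$ by adjoining the
  $p$-power division points of finitely many points of $\mc{E}(F)$, and the
  $p$-power roots of $p$ and of finitely many other elements of $F^{\times}$.
  Theorem \ref{pure} applies, with $V$ the Tate module of the corresponding
  $1$-motive. So if $X_{L_0}$ is finitely generated and torsion over
  $\Lambda(\Gal(L_0/K))$, then $X_L$ is pseudo-null for every such $L$.

  The fine Selmer group of $\mc{E}$ over $L$ is $\Hom(Y_L,\mc{E}[p^{\infty}])$,
  and likewise over $L_0$. Thus Conjectures A and B of \cite{CS} for $\mc{E}$
  over $K$ and $L_0$, respectively, imply Conjecture B over all of these fields
  $L$.
\end{example}

\begin{example}
  Let $p$ be an irregular prime that satisfies Vandiver's conjecture, and let
  $F=\Q(\mu_p)$. Let $L'$ be the maximal abelian pro-$p$ extension of $K^+$
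  unramified outside $p$. Its Galois group is free over $\zp$ of rank
  $\lambda(X_K^-)\ge1$ \cite[Example 5.1]{HS}. As $X_{K^+}=0$, it is totally
  ramified at the prime above $p$, and $X_{L'}=0$. By Brumer's theorem
  \cite{Br}, the field $L'$ is not abelian over any number field in $K^+$, so it
  has no central primes.

  Let $L/F$ be a strongly admissible extension of CM-fields, Galois over $F^+$,
  with $G$ nilpotent and $L'\subset L$. Theorem \ref{main}, applied to $L^+/L'$,
  shows that $X_L^+$ is pseudo-null. Formula \eqref{hs} therefore gives the rank
  of the whole Iwasawa module:
  $$
    \rk_{\Lambda(G)}X_L=\lambda(X_K^-)-1+|Q_{L/K}|.
  $$
  Since $L'$ is totally real, this does not depend on Theorem \ref{logs}.
\end{example}

\begin{remark}
  Condition (i) cannot be dropped from Theorem \ref{main}. Indeed, start with
  the CM-field $L'(\mu_p)$ of the last example, and take its compositum with a
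  $\zp$-extension from \cite[Example 5.2]{HS}. Conditions (ii) and (iii) hold,
  while \eqref{hs} shows that the rank can be made arbitrarily large.
  Nilpotence, for its part, is used only in Lemma \ref{rank}. The same proof
  works whenever $\Gal(L/L')$ has a finite filtration by closed normal subgroups
  of $G$ whose quotients are free $\zp$-modules.
\end{remark}

\begin{thebibliography}{DdMS}

\bibitem[BH]{BH} P. Balister and S. Howson, Note on Nakayama's lemma for compact
$\Lambda$-modules, {\em Asian J. Math.} {\bf 1} (1997), 224--229.

\bibitem[Br]{Br} A. Brumer, On the units of algebraic number fields,
{\em Mathematika} {\bf 14} (1967), 121--124.

\bibitem[CS]{CS} J. Coates and R. Sujatha, Fine Selmer groups of elliptic curves
over $p$-adic Lie extensions, {\em Math. Ann.} {\bf 331} (2005), 809--839.

\bibitem[DdMS]{DdMS} J. Dixon, M. du Sautoy, A. Mann and D. Segal, {\em Analytic
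pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem[Gr]{Gr} R. Greenberg, Iwasawa theory---past and present, {\em Adv. Stud.
Pure Math.} {\bf 30} (2001), 335--385.

\bibitem[HS]{HS} Y. Hachimori and R. Sharifi, On the failure of pseudo-nullity of
Iwasawa modules, {\em J. Algebraic Geom.} {\bf 14} (2005), 567--591.

\bibitem[Im]{Im} H. Imai, A remark on the rational points of abelian varieties
with values in cyclotomic $\zp$-extensions, {\em Proc. Japan Acad.} {\bf 51}
(1975), 12--16.

\bibitem[IMO]{IMO} T. Itoh, Y. Mizusawa and M. Ozaki, On the $\zp$-ranks of tamely
ramified Iwasawa modules, arXiv:1103.3916.

\bibitem[Ja]{Ja} J.-F. Jaulent, Sur l'ind\'ependance $\ell$-adique de nombres
alg\'ebriques, {\em J. Number Theory} {\bf 20} (1985), 149--158.

\bibitem[Ka1]{Ka1} T. Kataoka, On pseudo-isomorphism classes of tamely ramified
Iwasawa modules over imaginary quadratic fields, {\em Acta Arith.} {\bf 180}
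(2017).

\bibitem[Ka2]{Ka2} T. Kataoka, Rarity of pseudo-null Iwasawa modules for $p$-adic
Lie extensions, arXiv:2407.09002.

\bibitem[Li1]{Li1} M. F. Lim, Notes on the fine Selmer groups, arXiv:1306.2047.

\bibitem[Li2]{Li2} M. F. Lim, On the homology of Iwasawa cohomology groups,
arXiv:1401.8057.

\bibitem[OAI]{OAI} OpenAI, preprint announcing a proof of the weak $p$-adic
Schanuel conjecture, 2026; reference [OAI1] of \cite{Shi}.

\bibitem[Ro]{Ro} D. Roy, Matrices whose coefficients are linear forms in
logarithms, {\em J. Number Theory} {\bf 41} (1992), 22--47.

\bibitem[Sh1]{Sh1} R. Sharifi, Iwasawa theory and the Eisenstein ideal, {\em Duke
Math. J.} {\bf 137} (2007), 63--101.

\bibitem[Sh2]{Sh2} R. Sharifi, On Galois groups of unramified pro-$p$ extensions,
{\em Math. Ann.} {\bf 342} (2008), 297--308; numbering as in arXiv:0801.1360.

\bibitem[Shi]{Shi} R. Shimizu, The pro-$p$ anabelian geometry of number fields
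with a complex prime, arXiv:2612.29355.

\bibitem[Wa]{Wa} M. Waldschmidt, Transcendance et exponentielles en plusieurs
variables, {\em Invent. Math.} {\bf 63} (1981), 97--127.

\end{thebibliography}

\end{document}
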